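\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage[top=35mm, bottom=35mm, left=30mm, right=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}

\title[Weak stability and cogenerators]{Weak Stability of Contraction Semigroups and Their Cogenerators}
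\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(T(t))_{t\ge0}$ be a contraction semigroup on a Hilbert space, with cogenerator $V$. Eisner, Farkas, Nagel and Ser\'eny (2007) asked whether weak stability of the semigroup is connected with weak stability of $V$. We show that neither property implies the other, and we find the exact rate of decay that restores both implications. If $\langle T(t)x,x\rangle=O(t^{-1/2})$, or more generally if this function is in weak $L^2$, then $V^nx\to0$ weakly. The same holds with the roles of $T(t)$ and $V^n$ exchanged.

No slower rate is sufficient. For every nonincreasing $\rho>0$ which is not $O(t^{-1/2})$, we construct a weakly stable unitary group with a cyclic vector $x$ such that $\langle T(t)x,x\rangle=O(\rho(t))$, while every contraction commuting with $V$ is a weak limit of powers of $V$. There is an analogous example in the opposite direction. As an application, we determine which $A$-stable rational approximations preserve weak stability.
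\end{abstract}

\maketitle

\section{Introduction}

A contraction semigroup on a Hilbert space is determined by a single contraction, its cogenerator. Much of the theory of such semigroups can be reduced in this way to the study of powers \cite[Chapter~III]{SF70}. Up to sign and scaling, the cogenerator is also one step of the Crank--Nicolson scheme. For both reasons one wants to know which asymptotic properties a semigroup shares with its cogenerator. Stability for bounded semigroups was studied from this point of view in \cite{GZ06}, and growth in \cite{EZ08}; see \cite{E10} for a general account. We are concerned here with convergence in the weak operator topology.

All Hilbert spaces are complex, and all semigroups are strongly continuous. Let $(T(t))_{t\ge0}$ be a contraction semigroup on $H$ with generator $A$. Its \emph{cogenerator} is the contraction
\[
 V=(A+I)(A-I)^{-1}.
\]
The semigroup is \emph{weakly stable} if $\langle T(t)x,y\rangle\to0$ as $t\to\infty$ for all $x,y\in H$. The operator $V$ is weakly stable if $\langle V^nx,y\rangle\to0$ as $n\to\infty$ for all $x,y\in H$.

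The two neighbouring notions of stability pass in both directions. Sz.-Nagy and Foia\c{s} proved that $T(t)\to0$ strongly if and only if $V^n\to0$ strongly \cite[Section~III.9]{SF70}. Almost weak stability, which requires only that $0$ lie in the weak closure of every orbit, is also shared by the semigroup and its cogenerator \cite[Proposition~6.9]{EFNS07}. Eisner, Farkas, Nagel and Ser\'eny posed the remaining case as \cite[Question~6.8]{EFNS07}.

\begin{question}\label{ques:main}
Is a contraction semigroup on a Hilbert space weakly stable if and only if its cogenerator is? More precisely, is there a connection between the two properties?
\end{question}

O'Brien \cite{O20} expressed the equivalence of the two properties, for a given semigroup, in terms of a von Neumann algebra of limits. By the spectral theorem, Question~\ref{ques:main} concerns the effect of the Cayley transform on Rajchman measures, that is, on measures whose Fourier transform vanishes at infinity \cite{L95}. Curved changes of variable have long been studied in that setting. In particular, Kaufman \cite{K84} and Mosquera and Shmerkin \cite{MS18} proved that curved images of Cantor-type self-similar measures have some polynomial Fourier decay. Counterexamples to the bare equivalence can be read off from these theorems, although we have not found this observation in the literature on semigroups. These theorems do not say how much decay is needed for weak stability to be transferred. We settle both parts of Question~\ref{ques:main} by determining this amount exactly.

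Let $f$ be a bounded measurable function on $[0,\infty)$, or a bounded sequence. Integrals and the notation $|E|$ refer to Lebesgue measure in the first case and to counting measure in the second. For $\delta>0$, put
\[
 \omega_f(\delta)=\limsup_{\tau\to\infty}\ \sup\biggl\{\frac1{\sqrt\tau}\int_E|f|\colon E\subset[\tau,2\tau],\ |E|\le\delta\tau\biggr\}.
\]
We say that $f$ has \emph{critical decay} if $\omega_f(\delta)\to0$ as $\delta\to0$. This holds if $f(t)=O(t^{-1/2})$, and more generally if $f$ belongs to weak $L^2$; see Lemma~\ref{lem:critical}. Our first result is the positive part of the answer.

\begin{theorem}\label{thm:transfer}
Let $(T(t))_{t\ge0}$ be a contraction semigroup on a Hilbert space $H$ with cogenerator $V$, and let $x\in H$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $t\mapsto\langle T(t)x,x\rangle$ has critical decay, then $V^nx\to0$ weakly.
\item If $n\mapsto\langle V^nx,x\rangle$ has critical decay, then $T(t)x\to0$ weakly.
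\end{enumerate}
\end{theorem}

If the vectors in \textup{(i)} span a dense subspace, then $V$ is weakly stable, and similarly in \textup{(ii)}. For square integrable correlations the theorem is classical, because the spectral measure of $x$ is then absolutely continuous. At the rate $t^{-1/2}$ the spectral measure can be singular, by a theorem of Ivashev-Musatov \cite{I57}; see also \cite{Ko77}. Moreover, at this rate the method of stationary phase gives only boundedness of $\langle V^nx,x\rangle$, which is trivial. We obtain convergence by showing that a certain limit measure is both absolutely continuous and singular.

Our second result shows that the transfer fails completely at every slower rate. We say that a unitary operator $W$ has the \emph{Kronecker property} if every contraction commuting with $W$ is the weak operator limit of a sequence $W^{n_j}$ with $n_j\to\infty$. Such an operator has the largest possible set of weak limit points. It is also \emph{rigid}, meaning that $W^{n_j}\to I$ strongly for some $n_j\to\infty$.

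\begin{theorem}\label{thm:examples}
Let $\rho\colon[0,\infty)\to(0,\infty)$ be nonincreasing, and suppose that
\begin{equation}\label{eq:slow}
 \limsup_{t\to\infty}\sqrt t\,\rho(t)=\infty.
\end{equation}
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a weakly stable unitary group on a separable Hilbert space, with a cyclic unit vector $x$, such that $\langle T(t)x,x\rangle=O(\rho(t))$ and the cogenerator $V$ has the Kronecker property.
\item There is a unitary group on a separable Hilbert space, with a cyclic unit vector $x$, such that the cogenerator $V$ is weakly stable, $\langle V^nx,x\rangle=O(\rho(n))$, and $T(1)$ has the Kronecker property.
\end{enumerate}
\end{theorem}

Nothing beyond monotonicity is required of $\rho$. The two theorems therefore give a complete description of the admissible rates.

\begin{corollary}\label{cor:rates}
For a nonincreasing function $\rho\colon[0,\infty)\to(0,\infty)$, the following are equivalent:
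\begin{enumerate}[label=\textup{(\roman*)}]
\item $\rho(t)=O(t^{-1/2})$;
\item for every contraction semigroup on a Hilbert space and every vector $x$, the estimate $\langle T(t)x,x\rangle=O(\rho(t))$ implies that $V^nx\to0$ weakly;
\item for every contraction semigroup on a Hilbert space and every vector $x$, the estimate $\langle V^nx,x\rangle=O(\rho(n))$ implies that $T(t)x\to0$ weakly.
\end{enumerate}
\end{corollary}

\begin{remark}
Taking $\rho(t)=(1+t)^{-a}$ with $1/p<a<1/2$ shows that weak $L^2$ cannot be replaced by $L^p$ for any $p>2$.
\end{remark}

The last result applies these ideas to time discretization. A rational function $r$ is \emph{$A$-stable} if $|r(z)|\le1$ whenever $\operatorname{Re}z\le0$. The cogenerator is $r(A)$ for $r(z)=(z+1)/(z-1)$.

\begin{theorem}\label{thm:rational}
Let $r$ be a nonconstant $A$-stable rational function.
\begin{enumerate}[label=\textup{(\roman*)}]
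\item If $|r(i\xi)|<1$ for some $\xi\in\R$, then $r(A)$ is weakly stable whenever $A$ generates a weakly stable contraction semigroup on a Hilbert space.
\item If $|r(i\xi)|=1$ for all $\xi\in\R$, then Theorems~\ref{thm:transfer}\textup{(i)} and~\ref{thm:examples}\textup{(i)} hold with $r(A)$ in place of $V$. In the latter, the group can be chosen so that $r(hA)$ has the Kronecker property for every $h$ in a dense $G_\delta$ subset of $(0,\infty)$ containing~$1$.
\end{enumerate}
\end{theorem}

Thus the schemes that can destroy weak stability are exactly the energy-conserving ones, such as the Crank--Nicolson scheme and the diagonal Pad\'e approximations.

Two ingredients of the proofs are classical. The singularity of weak limits of modulated measures is the idea of Helson's translation lemma \cite{H55}. Building a measure from successive factors with curved phases, estimated by van der Corput's lemma, is the method of \cite{I57,Ko77}. Relations between Kronecker sets and sets carrying Rajchman measures go back to Kaufman \cite{K72}.

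\medskip
Section~\ref{sec:prelim} reduces the problem to measures on the line and records the oscillatory integral estimates that we need. Theorem~\ref{thm:transfer} is proved in Section~\ref{sec:transfer}. Section~\ref{sec:examples} contains the construction behind Theorem~\ref{thm:examples}. Rational approximations and the inverse generator are treated in Section~\ref{sec:applications}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Spectral measures}
For a finite Borel measure $\mu$ on $\R$, we write
\[
 \widehat\mu(t)=\int_\R e^{it\xi}\dd\mu(\xi),
\]
and we identify $f\in L^1(\R)$ with the measure $f(\xi)\dd\xi$. Put $\theta(\xi)=\pi+2\arctan\xi$. Then $\theta$ is a diffeomorphism of $\R$ onto $(0,2\pi)$, its inverse is $\xi\mapsto-\cot(\xi/2)$, and
\[
 \frac{i\xi+1}{i\xi-1}=e^{i\theta(\xi)}.
\]

\begin{lemma}\label{lem:spectral}
Let $(T(t))_{t\ge0}$ be a contraction semigroup on $H$, and let $x\in H$. There are a finite positive Borel measure $\mu_x$ on $\R$ and functions $b_y\in L^1(\mu_x)$, $y\in H$, with $b_x=1$, such that
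\[
 \langle T(t)x,y\rangle=\int e^{it\xi}\,b_y(\xi)\dd\mu_x(\xi),
 \qquad
 \langle r(A)^nx,y\rangle=\int r(i\xi)^n\,b_y(\xi)\dd\mu_x(\xi)
\]
for all $t\ge0$, all $n\ge0$ and every $A$-stable rational function $r$. In particular,
\[
 \langle V^nx,y\rangle=\int e^{in\theta}\,b_y\dd\mu_x.
\]
\end{lemma}

\begin{proof}
By Sz.-Nagy's dilation theorem \cite[Theorem~I.8.1]{SF70}, there is a strongly continuous unitary group $(U(t))$ on a Hilbert space containing $H$ such that $\langle T(t)x,y\rangle=\langle U(t)x,y\rangle$ for $t\ge0$ and $x,y\in H$. Write $U(t)=\int e^{it\xi}\dd E(\xi)$ and put $\mu_x=\langle E(\cdot)x,x\rangle$. The measure $\langle E(\cdot)x,y\rangle$ is absolutely continuous with respect to $\mu_x$. Its density $b_y$ gives the first formula.

The function $r^n$ is a linear combination of $1$ and of functions $(z_0-z)^{-k}$ with $\operatorname{Re}z_0>0$. The second formula therefore follows from the first one, Fubini's theorem and the identity
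\[
 (z_0-A)^{-k}x=\frac1{(k-1)!}\int_0^\infty t^{k-1}e^{-z_0t}\,T(t)x\dd t.\qedhere
\]
\end{proof}

Given a probability measure $\mu$ on $\R$, let $T_\mu(t)$ be multiplication by $e^{it\xi}$ on $L^2(\mu)$. The cogenerator of this unitary group is multiplication by $e^{i\theta}$. The constant function $1$ is a cyclic vector, and $\langle T_\mu(t)1,1\rangle=\widehat\mu(t)$. Hence $T_\mu$ is weakly stable if and only if $\widehat\mu(t)\to0$. In that case $\mu$ has no atoms, because
\begin{equation}\label{eq:atoms}
 \mu(\{a\})=\lim_{R\to\infty}\frac1R\int_0^R\widehat\mu(s)e^{-isa}\dd s,\qquad a\in\R.
\end{equation}
If $\mu$ is concentrated on $(0,2\pi)$ and $a\in(0,2\pi)$, then \eqref{eq:atoms} also holds with counting measure on $\Z$ in place of $\mathrm ds$.

\begin{lemma}\label{lem:Kronecker}
Let $\mu$ be a probability measure on $\R$ without atoms, and let $\varphi$ be a real Borel function defined $\mu$-almost everywhere. Suppose that
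\begin{equation}\label{eq:Kronecker}
 \liminf_{n\to\infty}\|e^{in\varphi}-u\|_{L^2(\mu)}=0
 \quad\text{for every Borel function $u$ with $|u|=1$.}
\end{equation}
Then multiplication by $e^{i\varphi}$ on $L^2(\mu)$ has the Kronecker property.
\end{lemma}

\begin{proof}
The unit ball of $L^\infty(\mu)$ is weak$^*$ metrizable. Let $\mathcal L$ be the set of weak$^*$ cluster points of the sequence $(e^{in\varphi})$. It is closed, and by \eqref{eq:Kronecker} it contains all unimodular functions.

Every $b$ in the unit ball can be written as $(u+v)/2$ with $u$ and $v$ unimodular. Composing the Rademacher functions with the distribution function of $\mu$ gives an orthonormal sequence $(\epsilon_j)$ in $L^2(\mu)$ with values $\pm1$. The unimodular functions $\frac12(u+v)+\frac12\epsilon_j(u-v)$ tend weak$^*$ to $b$. Thus $\mathcal L$ is the whole unit ball.

An operator which commutes with multiplication by $e^{i\varphi}$ therefore commutes with all multiplication operators, and so it is itself a multiplication operator. If it is a contraction, its symbol belongs to $\mathcal L$.
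\end{proof}

\subsection{Oscillatory integrals}
By a \emph{curved phase} we mean a real function $\varphi\in C^\infty(U)$, where $U\subset\R$ is open, $\R\setminus U$ is countable, and $\varphi'\varphi''$ has no zeros in $U$. The two main examples are $\theta$, with $U=\R\setminus\{0\}$, and $-\cot(\xi/2)$, with $U=\R\setminus\pi\Z$. Functions with compact support in $U$ are extended by zero. For $a\in C_c^\infty(U)$ and $\lambda,s\in\R$ with $|\lambda|\ge1$, put
\[
 I_a(\lambda,s)=\int a(\xi)\,e^{i(\lambda\varphi(\xi)-s\xi)}\dd\xi.
\]

\begin{lemma}\label{lem:oscillatory}
Let $\varphi$ be a curved phase and let $a\in C_c^\infty(U)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $a$ is supported in a compact interval in $U$ on which $|\varphi''|\ge\kappa>0$, then
\[
 |I_a(\lambda,s)|\le C_0(\kappa|\lambda|)^{-1/2}\|a'\|_{L^1},
\]
where $C_0$ is an absolute constant. For every $a$, one has $\sup_s|I_a(\lambda,s)|=O(|\lambda|^{-1/2})$.
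\item For each $d>0$ there is $C=C(a,\varphi,d)$ such that $|I_a(\lambda,s)|\le C(|\lambda|+|s|)^{-2}$ whenever $\dist(s/\lambda,\varphi'(\supp a))\ge d$.
\item For every $b\in L^1(\R)$, one has $\int b\,e^{i\lambda\varphi}\dd\xi\to0$ as $|\lambda|\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first estimate is van der Corput's lemma for the second derivative \cite[Section~VIII.1.2]{S93}. The second assertion of \textup{(i)} follows because $\supp a$ meets only finitely many components of $U$.

For \textup{(ii)}, let $\Phi(\xi)=\lambda\varphi(\xi)-s\xi$. On $\supp a$ we have both $|\Phi'|\ge d|\lambda|$ and $|\Phi'|\ge|s|-|\lambda|\max_{\supp a}|\varphi'|$. Hence $|\Phi'|\ge c(|\lambda|+|s|)$ there, for some $c>0$. The derivatives $\Phi''$ and $\Phi'''$ are $O(|\lambda|)$ on $\supp a$, so two integrations by parts give the estimate.

Finally, \textup{(iii)} follows from \textup{(i)}, since $C_c^\infty(U)$ is dense in $L^1(\R)$.
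\end{proof}

\subsection{Critical decay}
The next lemma applies to functions and to sequences alike.

\begin{lemma}\label{lem:critical}
Let $f$ be bounded and measurable. Each of the following conditions implies that $f$ has critical decay:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $f$ belongs to weak $L^2$, which is the case if $f(t)=O(t^{-1/2})$;
\item $\sup_{\tau\ge1}\int_\tau^{2\tau}|f|^2<\infty$;
\item $\int_\tau^{2\tau}|f|=o(\sqrt\tau)$.
\end{enumerate}
If $f$ has critical decay, then $\int_0^R|f|=O(\sqrt R)$.
\end{lemma}

\begin{proof}
If $|\{|f|>u\}|\le C^2u^{-2}$ for all $u>0$, then
\[
 \int_E|f|\le\int_0^\infty\min\{|E|,C^2u^{-2}\}\dd u=2C|E|^{1/2}.
\]
Hence $\omega_f(\delta)=O(\sqrt\delta)$. Under \textup{(ii)} the same bound follows from the Cauchy--Schwarz inequality, and under \textup{(iii)} we have $\omega_f=0$.

For the last assertion, choose $m\in\N$ with $\omega_f(1/m)<1$. For large $\tau$, the interval $[\tau,2\tau]$ is the union of $2m$ intervals of measure at most $\tau/m$. Thus $\int_\tau^{2\tau}|f|\le2m\sqrt\tau$, and we sum over dyadic values of $\tau$.
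\end{proof}

\section{Transfer of weak stability at the critical rate}\label{sec:transfer}

Both parts of Theorem~\ref{thm:transfer} follow from one statement about measures. Below, $\Gamma$ is either $\R$ with Lebesgue measure or $\Z$ with counting measure.

\begin{proposition}\label{prop:transfer}
Let $\varphi$ be a curved phase, and let $\mu$ be a finite positive Borel measure on $\R$. If $\Gamma=\Z$, assume that $\mu$ is concentrated on $(0,2\pi)$. Suppose that the restriction $f$ of $\widehat\mu$ to $\Gamma\cap[0,\infty)$ has critical decay. Then $\mu$ has no atoms, and $e^{i\lambda\varphi}\to0$ weak$^*$ in $L^\infty(\mu)$ as $\lambda\to\infty$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:critical} and \eqref{eq:atoms}, the measure $\mu$ has no atoms. Put $U_0=U$ if $\Gamma=\R$, and $U_0=U\cap(0,2\pi)$ if $\Gamma=\Z$. Since $\R\setminus U$ is countable, $\mu$ is concentrated on $U_0$.

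Let $w$ be the weak$^*$ limit in $L^\infty(\mu)$ of $e^{i\lambda_k\varphi}$, for some sequence $\lambda_k\to\infty$, and put $\nu=w\mu$. By sequential weak$^*$ compactness of the unit ball, it is enough to prove that $\nu=0$.

We first show that $\nu$ is singular. Let $N$ be a Lebesgue null Borel set which carries the singular part of $\mu$. If $B$ is a Borel subset of $\R\setminus N$, then $\mathbf 1_B\mu$ is absolutely continuous, and Lemma~\ref{lem:oscillatory}\textup{(iii)} gives
\[
 \nu(B)=\lim_{k\to\infty}\int_Be^{i\lambda_k\varphi}\dd\mu=0.
\]
Thus $\nu$ is concentrated on $N$.

We next show that $\nu$ is absolutely continuous near each point of $U_0$. Such a point lies in the interior of a compact interval $J\subset U_0$ on which
\[
 c\le|\varphi'|\le2c\quad\text{and}\quad\kappa\le|\varphi''|\le\Lambda
\]
for some positive constants $c$, $\kappa$ and $\Lambda$. Let $J_1,\dots,J_m$ be disjoint closed intervals in the interior of $J$, possibly degenerate, of total length less than $\delta$. We claim that
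\begin{equation}\label{eq:ac}
 \sum_{j=1}^m|\nu(J_j)|\le\frac{C_0}{\pi}\Bigl(\frac c\kappa\Bigr)^{1/2}\omega_f\Bigl(\frac{2\Lambda\delta}c\Bigr).
\end{equation}

Write $J_j^d$ for the closed $d$-neighbourhood of $J_j$. Take $d>0$ so small that the intervals $J_j^{2d}$ are disjoint, lie in $J$ and have total length less than $\delta$. Choose $a_j\in C_c^\infty(U_0)$ supported in $J_j^d$, with $0\le a_j\le1$, $a_j=1$ on $J_j$, and $\|a_j'\|_{L^1}=2$. Expand $a_je^{i\lambda\varphi}$ in a Fourier integral if $\Gamma=\R$, and in a Fourier series on $(0,2\pi)$ if $\Gamma=\Z$. In both cases we obtain
\begin{equation}\label{eq:Parseval}
 \int a_je^{i\lambda\varphi}\dd\mu=\frac1{2\pi}\int_\Gamma I_{a_j}(\lambda,s)\,\widehat\mu(s)\dd s.
\end{equation}

Put $E_j=\Gamma\cap\lambda\varphi'(J_j^{2d})$. These sets are disjoint, because $\varphi'$ is strictly monotone on $J$. If $s\in\Gamma\setminus E_j$, then $\dist(s/\lambda,\varphi'(\supp a_j))\ge\kappa d$. By Lemma~\ref{lem:oscillatory}\textup{(ii)} and the boundedness of $\widehat\mu$, such $s$ contribute $O(\lambda^{-1})$ to \eqref{eq:Parseval}. On $E_j$ we use Lemma~\ref{lem:oscillatory}\textup{(i)}. With $E=E_1\cup\dots\cup E_m$, this gives
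\begin{equation}\label{eq:block}
 \sum_{j=1}^m\biggl|\int a_je^{i\lambda\varphi}\dd\mu\biggr|
 \le\frac{C_0}{\pi\sqrt{\kappa\lambda}}\int_E|\widehat\mu(s)|\dd s+O(\lambda^{-1}).
\end{equation}
The error term depends on the functions $a_j$, but the constant in the main term does not.

Let $\tau=c\lambda$. Either $E$ or $-E$ is contained in $[\tau,2\tau]$, and $|\widehat\mu(-s)|=|\widehat\mu(s)|$. Moreover, for large $\lambda$,
\[
 |E|\le\Lambda\lambda\delta+m\le\frac{2\Lambda\delta}c\,\tau.
\]
Putting $\lambda=\lambda_k$ in \eqref{eq:block} and letting $k\to\infty$, we see that $\sum_j|\int a_j\dd\nu|$ is bounded by the right-hand side of \eqref{eq:ac}. As $d\to0$, dominated convergence gives $\int a_j\dd\nu\to\nu(J_j)$. This proves \eqref{eq:ac}.

The right-hand side of \eqref{eq:ac} tends to zero with $\delta$. Hence $\nu$ has no atoms in the interior of $J$, and its distribution function is absolutely continuous there. Since $\nu$ is also singular, it vanishes on the interior of $J$. Countably many such interiors cover $U_0$, so $\nu=0$.
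\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Let $\mu_x$ be the measure from Lemma~\ref{lem:spectral}.

For \textup{(i)}, we have $\widehat{\mu_x}(t)=\langle T(t)x,x\rangle$ for $t\ge0$. Proposition~\ref{prop:transfer}, with $\Gamma=\R$ and $\varphi=\theta$, shows that $e^{in\theta}\to0$ weak$^*$ in $L^\infty(\mu_x)$. By Lemma~\ref{lem:spectral}, $\langle V^nx,y\rangle\to0$ for every $y\in H$.

For \textup{(ii)}, let $\sigma$ be the image of $\mu_x$ under $\theta$. It is concentrated on $(0,2\pi)$, and $\widehat\sigma(n)=\langle V^nx,x\rangle$ for $n\ge0$. Apply Proposition~\ref{prop:transfer} to $\sigma$, with $\Gamma=\Z$ and $\varphi(\xi)=-\cot(\xi/2)$. Since $\varphi(\theta(\xi))=\xi$, the conclusion says that $e^{it\xi}\to0$ weak$^*$ in $L^\infty(\mu_x)$. By Lemma~\ref{lem:spectral}, $T(t)x\to0$ weakly.
\end{proof}

Critical decay does not force a function to tend to zero. Proposition~\ref{prop:transfer} therefore already gives an explicit counterexample to one implication in Question~\ref{ques:main}. For this example, and for the next section, we fix a Schwartz function $K$ with
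\begin{equation}\label{eq:kernel}
 K\ge0,\qquad\int K=1,\qquad\supp\widehat K\subset[-1,1].
\end{equation}
One may take a multiple of $|\widehat\psi|^2$, where $0\ne\psi\in C_c^\infty((-\frac12,\frac12))$.

\begin{example}\label{ex:Riesz}
The measures $K(\xi)\prod_{k=1}^m(1+\cos5^k\xi)\dd\xi$ converge weakly to a probability measure $\mu$ with
\[
 \widehat\mu(t)=\sum_{\epsilon}2^{-\sum_k|\epsilon_k|}\,\widehat K\Bigl(t+\sum_{k\ge1}\epsilon_k5^k\Bigr),
\]
where $\epsilon$ runs over the finitely supported sequences in $\{-1,0,1\}$. Indeed, the frequencies $\sum_k\epsilon_k5^k$ are distinct multiples of $5$, so the sum is locally finite and L\'evy's continuity theorem applies. We have $\widehat\mu(5^k)=1/2$, so $T_\mu$ is not weakly stable.

A term whose last nonzero index is $k$ vanishes on $[0,2\tau]$ unless $5^k\le4\tau$. The weights of all terms with indices at most $k$ add up to $2^k$. Consequently, for $\tau\ge1$,
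\[
 \int_0^{2\tau}|\widehat\mu|\le\|\widehat K\|_{L^1}\,(4\tau)^{\log2/\log5}=o(\sqrt\tau).
\]
By Lemma~\ref{lem:critical} and Proposition~\ref{prop:transfer}, the cogenerator of $T_\mu$ is weakly stable.
\end{example}

\section{Prescribed decay and the Kronecker property}\label{sec:examples}

In this section $\rho$ is positive and nonincreasing and satisfies \eqref{eq:slow}. We construct a measure by repeatedly concentrating a density near the set where $e^{in\varphi}$ is close to a prescribed function. Curvature makes the resulting change in the Fourier transform $O(n^{-1/2})$. A convolution then removes all frequencies above a large multiple of $n$. This second step is what allows $\rho$ to be arbitrarily irregular.

\begin{lemma}\label{lem:step}
Let $f$ be a smooth probability density on $\R$, let $\varphi\in C^\infty(U)$ be a curved phase, and let $\alpha$ be a real polynomial. Let $\mathcal H$ be a finite set of compactly supported real Lipschitz functions, let $0<\varepsilon<1$, and let $N\in\N$. Then there are a smooth probability density $g$, an integer $n\ge N$ and a function $\chi\in C_c^\infty(U)$ with $0\le\chi\le1$, such that
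\begin{enumerate}[label=\textup{(\roman*)}]
\item $|\widehat g(t)|\le(1+\varepsilon)|\widehat f(t)|+\varepsilon\rho(|t|)$ for all $t\in\R$;
\item $\bigl|\int hg-\int hf\bigr|\le\varepsilon$ for all $h\in\mathcal H$;
\item $\int\chi\cos(n\varphi-\alpha)\,g\ge1-\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $U$ has full Lebesgue measure, we can choose $\chi\in C_c^\infty(U)$ with $0\le\chi\le1$, and an integer $m\ge2$, such that
\[
 \Bigl(1-\frac1m\Bigr)\int\chi^2f>1-\frac\varepsilon2.
\]
Let $P(u)=\sum_{|j|<m}(1-|j|/m)e^{iju}$ be the Fej\'er kernel. For $n\ge1$, define
\[
 F_n=(1-\chi)f+\chi f\,P(n\varphi-\alpha),\qquad
 Z_n=\int F_n,\qquad
 h_n=\chi\cos(n\varphi-\alpha).
\]
Then $F_n\ge0$, and
\[
 F_n-f=\sum_{0<|j|<m}\Bigl(1-\frac{|j|}m\Bigr)\chi fe^{-ij\alpha}\,e^{ijn\varphi}.
\]
The finitely many amplitudes $\chi fe^{-ij\alpha}$ belong to $C_c^\infty(U)$ and do not depend on $n$. Lemma~\ref{lem:oscillatory}\textup{(i)} therefore gives a constant $C_1$ such that
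\begin{equation}\label{eq:perturbation}
 \sup_{t\in\R}|\widehat{F_n}(t)-\widehat f(t)|\le C_1n^{-1/2},\qquad n\ge1.
\end{equation}
In particular, $Z_n\to1$. The constant term of $P(u)\cos u$ is $1-1/m$, so Lemma~\ref{lem:oscillatory}\textup{(iii)} yields
\begin{equation}\label{eq:limits}
 \int hF_n\longrightarrow\int hf\quad(h\in\mathcal H),
 \qquad
 \int h_nF_n\longrightarrow\Bigl(1-\frac1m\Bigr)\int\chi^2f.
\end{equation}

Let $K$ be as in \eqref{eq:kernel}, and put $K_L(\xi)=LK(L\xi)$ and $C_K=\int|\xi|K(\xi)\dd\xi$. For a probability density $F$ and a bounded Lipschitz function $h$, we have
\begin{equation}\label{eq:smoothing}
 \biggl|\int h\,(F*K_L)-\int hF\biggr|\le\frac{C_K\Lip(h)}L.
\end{equation}
There is $C_2$ such that $\Lip(h_n)\le C_2n$ for all $n\ge1$. Fix $M\ge1$ with $C_KC_2/M\le\varepsilon/4$. Using \eqref{eq:slow}, let $L$ tend to infinity along a sequence on which $\sqrt L\rho(L)\to\infty$, and put
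\[
 n=\lfloor L/M\rfloor,\qquad g=Z_n^{-1}F_n*K_L.
\]
We show that all requirements are met when $L$ is far enough along this sequence.

For large $L$, we have $n\ge N$, and $g$ is a smooth probability density. Property \textup{(ii)} follows from \eqref{eq:limits} and \eqref{eq:smoothing}. The same two relations give
\[
 \int h_ng\ge Z_n^{-1}\int h_nF_n-\frac\varepsilon4\ge1-\varepsilon,
\]
which is \textup{(iii)}.

Finally, $\widehat g(t)=Z_n^{-1}\widehat{F_n}(t)\widehat K(t/L)$ vanishes for $|t|>L$. For large $L$, we have $Z_n^{-1}\le1+\varepsilon$ and
\[
 C_1n^{-1/2}\le C_1\sqrt{2M/L}\le\frac\varepsilon2\rho(L).
\]
If $|t|\le L$, then \eqref{eq:perturbation}, the bound $|\widehat K|\le1$ and the monotonicity of $\rho$ imply
\[
 |\widehat g(t)|\le(1+\varepsilon)\Bigl(|\widehat f(t)|+\frac\varepsilon2\rho(L)\Bigr)
 \le(1+\varepsilon)|\widehat f(t)|+\varepsilon\rho(|t|).
\]
This proves \textup{(i)}.
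\end{proof}

\begin{proposition}\label{prop:measure}
Let $\mathcal F$ be a nonempty countable family of curved phases. There is a probability measure $\mu$ on $\R$, without atoms, such that
\[
 \widehat\mu(t)\longrightarrow0\quad\text{as }|t|\to\infty,\qquad
 \sup_{t\in\R}\frac{|\widehat\mu(t)|}{\rho(|t|)}<\infty,
\]
and \eqref{eq:Kronecker} holds for every $\varphi\in\mathcal F$.
\end{proposition}

\begin{proof}
The function $\min\{\rho(t),(1+t)^{-1/4}\}$ is nonincreasing and still satisfies \eqref{eq:slow}. We may therefore assume that $\rho(t)\to0$.

Let $\mathcal A$ be the set of polynomials with rational coefficients. Choose a sequence $(\varphi_k,\alpha_k)_{k\ge1}$ in which every element of $\mathcal F\times\mathcal A$ occurs infinitely often. Put $\varepsilon_k=2^{-k}$ and $f_0=K$. At stage $k$, apply Lemma~\ref{lem:step} with
\[
 f=f_{k-1},\quad\varphi=\varphi_k,\quad\alpha=\alpha_k,\quad
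 \mathcal H=\{h_1,\dots,h_{k-1}\},\quad\varepsilon=\varepsilon_k,\quad N=k.
\]
Denote the resulting objects by $f_k$, $n_k$ and $\chi_k$, and put $h_k=\chi_k\cos(n_k\varphi_k-\alpha_k)$.

Since $|\widehat K(t)|\le\rho(|t|)/\rho(1)$, part \textup{(i)} of the lemma gives, by induction,
\begin{equation}\label{eq:uniform}
 |\widehat{f_k}(t)|
 \le\prod_{j=1}^k(1+\varepsilon_j)\biggl(|\widehat K(t)|+\rho(|t|)\sum_{j=1}^k\varepsilon_j\biggr)
 \le e\Bigl(1+\frac1{\rho(1)}\Bigr)\rho(|t|).
\end{equation}
Parts \textup{(ii)} and \textup{(iii)} give $\int h_kf_l\ge1-2\varepsilon_k$ for all $l\ge k$.

Let $\mu$ be a vague limit of a subsequence of the measures $f_l(\xi)\dd\xi$. The functions $h_k$ are continuous and compactly supported, so
\begin{equation}\label{eq:concentration}
 \int h_k\dd\mu\ge1-2\varepsilon_k,\qquad k\ge1.
\end{equation}
As $h_k\le1$, it follows that $\mu$ is a probability measure. The subsequence thus converges weakly, and the bound \eqref{eq:uniform} passes to $\widehat\mu$. In particular, $\widehat\mu(t)\to0$. Hence $\mu$ has no atoms, and every $\varphi\in\mathcal F$ is defined $\mu$-almost everywhere.

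For $-1\le v\le1$ and $0\le\chi\le1$, we have $1-v\le2(1-\chi v)$. Together with \eqref{eq:concentration}, this gives
\[
 \|e^{in_k\varphi_k}-e^{i\alpha_k}\|_{L^2(\mu)}^2
 =2\int\bigl(1-\cos(n_k\varphi_k-\alpha_k)\bigr)\dd\mu
 \le4\int(1-h_k)\dd\mu\le8\varepsilon_k.
\]
Since $n_k\ge k$, condition \eqref{eq:Kronecker} holds for all $\varphi\in\mathcal F$ and all $u=e^{i\alpha}$ with $\alpha\in\mathcal A$.

These functions are dense, in the norm of $L^2(\mu)$, among the unimodular functions. Indeed, write $u=e^{i\beta}$ with $\beta$ real, bounded and Borel. Choose a compact interval $J$ carrying almost all the mass of $\mu$, and approximate $\beta$ in $L^2(\mu|_J)$ by an element $\alpha$ of $\mathcal A$. On $J$ we have $|e^{i\alpha}-u|\le|\alpha-\beta|$, and elsewhere $|e^{i\alpha}-u|\le2$. Thus \eqref{eq:Kronecker} holds for every $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
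For \textup{(i)}, apply Proposition~\ref{prop:measure} with $\mathcal F=\{\theta\}$, and take $T=T_\mu$ and $x=1$. The group is weakly stable, and $\langle T(t)x,x\rangle=\widehat\mu(t)=O(\rho(t))$. Its cogenerator is multiplication by $e^{i\theta}$, which has the Kronecker property by Lemma~\ref{lem:Kronecker}.

For \textup{(ii)}, apply Proposition~\ref{prop:measure} with $\mathcal F=\{\varphi\}$, where $\varphi(\xi)=-\cot(\xi/2)$. Let $\sigma$ be the image of $\mu$ under $\varphi$. It has no atoms, because $\mu$ has none and the fibres of $\varphi$ are countable. Take $T=T_\sigma$ and $x=1$. Since $e^{i\theta(\varphi(\xi))}=e^{i\xi}$, we have
\[
 \langle V^nx,x\rangle=\int e^{in\theta}\dd\sigma=\widehat\mu(n),\qquad n\in\Z.
\]
This is $O(\rho(|n|))$ and tends to zero. The map $e^{i\theta}$ is a homeomorphism of $\R$ onto the unit circle with the point $1$ removed. The vectors $V^nx$, $n\in\Z$, therefore span a dense subspace of $L^2(\sigma)$, and $V$ is weakly stable.

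If $u$ is a unimodular Borel function, then
\[
 \int|e^{in\xi}-u(\xi)|^2\dd\sigma(\xi)=\int|e^{in\varphi}-u\circ\varphi|^2\dd\mu.
\]
Thus $\sigma$ satisfies \eqref{eq:Kronecker} for the phase $\xi\mapsto\xi$. By Lemma~\ref{lem:Kronecker}, $T(1)$ has the Kronecker property.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rates}]
If \textup{(i)} holds, then \textup{(ii)} and \textup{(iii)} follow from Lemma~\ref{lem:critical} and Theorem~\ref{thm:transfer}. If \textup{(i)} fails, then \eqref{eq:slow} holds. In the two examples of Theorem~\ref{thm:examples}, we have $\langle V^{n_j}x,x\rangle\to1$ and $\langle T(n_j)x,x\rangle\to1$, respectively, for suitable $n_j\to\infty$. Hence both \textup{(ii)} and \textup{(iii)} fail.
\end{proof}

\begin{remark}
Weak stability and rigidity pass to reducing subspaces. Restricting the examples to the functions supported in a large bounded interval, we see that both implications in Question~\ref{ques:main} fail even for unitary groups with bounded generator.
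\end{remark}

\section{Rational approximations and the inverse generator}\label{sec:applications}

Propositions~\ref{prop:transfer} and~\ref{prop:measure} use only the curvature of the phase, so they apply to other functions of the generator.

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
\textup{(i)} The function $|r(i\xi)|^2-1$ is rational in $\xi$ and not identically zero. Hence $|r(i\xi)|<1$ outside a finite set. If the semigroup is weakly stable, then $\widehat{\mu_x}(t)\to0$ for every $x$, and $\mu_x$ has no atoms by \eqref{eq:atoms}. Thus $r(i\xi)^n\to0$ for $\mu_x$-almost every $\xi$. Lemma~\ref{lem:spectral} and dominated convergence give $\langle r(A)^nx,y\rangle\to0$ for all $y$.

\textup{(ii)} Write $r(i\xi)=e^{i\varphi(\xi)}$, with $\varphi$ real and smooth on $\R$. Then $\varphi'(\xi)=r'(i\xi)/r(i\xi)$ is a nonzero rational function which vanishes at infinity. It follows that $\varphi'\varphi''$ has only finitely many real zeros, so $\varphi$ is a curved phase once these points are removed. The analogue of Theorem~\ref{thm:transfer}\textup{(i)} now follows from Proposition~\ref{prop:transfer} and Lemma~\ref{lem:spectral}.

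For $h>0$, put $\varphi_h(\xi)=\varphi(h\xi)$. Apply Proposition~\ref{prop:measure} to the family of all $\varphi_h$ with $h$ rational, and take $T=T_\mu$ and $x=1$. This group is weakly stable, $\langle T(t)x,x\rangle=O(\rho(t))$, and $r(hA)$ is multiplication by $e^{i\varphi_h}$. Let $(u_j)$ be dense, in the norm of $L^2(\mu)$, in the set of unimodular functions, and put
\[
 G=\bigcap_{j,m\ge1}\ \bigcup_{n\ge m}\Bigl\{h>0\colon\|e^{in\varphi_h}-u_j\|_{L^2(\mu)}<\frac1m\Bigr\}.
\]
For fixed $n$, the map $h\mapsto e^{in\varphi_h}$ is continuous into $L^2(\mu)$, by dominated convergence. Therefore $G$ is a $G_\delta$ set, and it contains all positive rational numbers. For $h\in G$, the phase $\varphi_h$ satisfies \eqref{eq:Kronecker}. By Lemma~\ref{lem:Kronecker}, $r(hA)$ has the Kronecker property.
\end{proof}

If $A$ is skew-adjoint and injective, then $A^{-1}$ also generates a unitary group. The same threshold governs the passage from one group to the other.

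\begin{corollary}\label{cor:inverse}
Let $A$ be an injective skew-adjoint operator on a Hilbert space. If $t\mapsto\langle e^{tA}x,x\rangle$ has critical decay, then $e^{tA^{-1}}x\to0$ weakly as $t\to\infty$.

On the other hand, let $\rho$ be as in Theorem~\ref{thm:examples}. Then there is an injective skew-adjoint operator $A$ such that $(e^{tA})$ is weakly stable, $\langle e^{tA}x,x\rangle=O(\rho(t))$ for a cyclic vector $x$, and $e^{A^{-1}}$ has the Kronecker property.
\end{corollary}

\begin{proof}
The function $\varphi(\xi)=-1/\xi$ is a curved phase on $\R\setminus\{0\}$, and $(i\xi)^{-1}=i\varphi(\xi)$. The first assertion follows from the spectral theorem and Proposition~\ref{prop:transfer}.

For the second, let $\mu$ be given by Proposition~\ref{prop:measure} with $\mathcal F=\{\varphi\}$. The generator $A$ of $T_\mu$ is injective because $\mu(\{0\})=0$. The operator $e^{A^{-1}}$ is multiplication by $e^{i\varphi}$, and Lemma~\ref{lem:Kronecker} applies.
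\end{proof}

\end{document}
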